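# A short proof of the Stecker–Treib theorem on domains of discontinuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stecker and Treib proved that balanced ideals in the extended Weyl group give cocompact domains of discontinuity for Anosov representations in oriented flag manifolds. We give a short proof. It uses no expansion estimates and no combinatorial description of the Bruhat order. Cocompactness comes from a topological criterion, proved by choosing a longest element in a finite subset of the group. The same criterion answers a question of Haïssinsky and Tukia on convergence actions of non-elementary hyperbolic groups.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a connected semisimple Lie group with finite center, for example a linear one. Fix an Iwasawa decomposition $G=KAN$, with restricted roots $\Sigma$, positive roots $\Sigma^+$ and simple roots $\Delta$. Put
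$$M=Z_K(\mathfrak a),\qquad B=MAN,\qquad B_0=M_0AN,\qquad \widetilde W=N_K(\mathfrak a)/M_0,$$
where the subscript $0$ denotes the identity component. The finite group $\widetilde W$ surjects onto the Weyl group $W=N_K(\mathfrak a)/M$. We use the same letter for an element of $\widetilde W$ and for a representative in $G$.

The *Bruhat order* on $\widetilde W$ is defined by $v\le w\iff v\in\overline{B_0wB_0}$. An *ideal* is a subset $I\subset\widetilde W$ such that $v\le w\in I$ implies $v\in I$. Given a lift $w_0\in\widetilde W$ of the longest element of $W$, an ideal $I$ is

- *$w_0$-fat* if $I\cup w_0I=\widetilde W$,
- *$w_0$-slim* if $I\cap w_0I=\varnothing$,
- *$w_0$-balanced* if it is both.

An *oriented parabolic subgroup* is a closed subgroup $P$ with $B_0\subset P\subsetneq G$. Its *type* is $R=(P\cap N_K(\mathfrak a))/M_0\subset \widetilde W$. In [ST], $P$ is written $P_R$ and the *oriented flag manifold* $G/P$ is written $\mathcal F_R$. The group $P$ is open and of finite index in a standard parabolic subgroup $P_\theta$, where $\theta\subset\Delta$ is the set of simple roots of the Levi factor. Thus $\pi\colon G/P\to G/P_\theta$ is a finite covering.

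Let $\Gamma$ be a non-elementary hyperbolic group. Let $\rho\colon\Gamma\to G$ be a $P_\theta$-Anosov representation, with $\theta$ invariant under the opposition involution. We usually omit $\rho$ from the notation. Suppose that the limit map $\xi\colon\partial\Gamma\to G/P_\theta$ has a continuous equivariant lift $\hat\xi\colon\partial\Gamma\to G/P$.

A lift $w_0$ of the longest element *represents the transversality type* of $\hat\xi$ if for all distinct $b,c\in\partial\Gamma$ there is $g\in G$ with
$$\hat\xi(b)=gP,\qquad \hat\xi(c)=gw_0P.$$
We call such a $g$ a *frame* for $(b,c)$.

**Theorem A** (Stecker–Treib [ST, Theorem 1.1]). *Let $\rho$ and $\hat\xi\colon\partial\Gamma\to G/P$ be as above, let $P$ have type $R$, and let $w_0$ represent the transversality type of $\hat\xi$. Let $Q$ be an oriented parabolic subgroup of type $S$, and let $I\subset\widetilde W$ be a $w_0$-balanced ideal with $RIS=I$. Then*
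$$\mathcal K=\bigcup_{x\in\partial\Gamma}\mathcal K_x,\qquad \mathcal K_x=\{gwQ : w\in I,\ g\in G,\ gP=\hat\xi(x)\},$$
*is a closed $\Gamma$-invariant subset of $G/Q$, and $\Gamma$ acts properly discontinuously and cocompactly on $\Omega=(G/Q)\setminus\mathcal K$.*

Throughout, *cocompact* means that $\Omega=\Gamma C$ for a compact set $C\subset\Omega$.

### 1.2 Previous work

Guichard and Wienhard [GW] constructed cocompact domains of discontinuity for Anosov representations. Kapovich, Leeb and Porti [KLP1] introduced balanced ideals and proved the unoriented case of Theorem A. They obtain cocompactness by extending Sullivan's expansion argument [Su].

The only earlier proof of Theorem A that I know is the one in [ST], which follows [KLP1]. Its main steps are:

1. a subword description of the Bruhat order on $\widetilde W$, based on rank-one computations [ST, §3 and Appendix A];
2. a further lifting of the limit map, to arrange that $w_0Rw_0^{-1}=R$ and $w_0^2\in R$ [ST, Propositions 4.7 and 4.10];
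3. a study of pairs of oriented limits of divergent sequences, which gives properness [ST, §5.1];
4. a derivative estimate showing that $\Gamma$ expands at the limit set [ST, Proposition 5.11];
5. Lipschitz estimates for the Hausdorff metric, which turn this into expansion transverse to the sets $\mathcal K_x$, and then into cocompactness [ST, Appendix B].

Kapovich and Leeb [KL] developed a different, homological approach to cocompactness for Finsler compactifications. They also applied it to a question of Haïssinsky and Tukia (see [Tu] and [KL, Question 10.9]). Suppose that a hyperbolic group $\Gamma$ acts as a convergence group on a compact metrizable space $Y$, and that an invariant subset $\Lambda\subset Y$ is equivariantly homeomorphic to $\partial\Gamma$. Is the action on $Y\setminus\Lambda$ cocompact? They proved that it is when $\Gamma$ is virtually torsion-free and $Y\setminus\Lambda$ has finitely many path components.

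### 1.3 What is new

Steps 4 and 5 are replaced by the following criterion, whose proof takes half a page. For $Z\subset\partial\Gamma\times Y$ write $Z_x=\{z\in Y:(x,z)\in Z\}$.

**Theorem B.** *Let a hyperbolic group $\Gamma$ act by homeomorphisms on a compact metrizable space $Y$. Let $E\subset Z\subset\partial\Gamma\times Y$ be closed sets, with $E$ invariant under the diagonal action, and put $\Omega=Y\setminus\bigcup_xE_x$. Assume:*

*(a) $Z_p\cap E_x=\varnothing$ for all distinct $p,x\in\partial\Gamma$;*

*(b) if $z\in\Omega$, $\gamma_n\to a\in\partial\Gamma$ and $\gamma_nz\to z'$, then $z'\in Z_a$.*

*Then $\Gamma$ acts cocompactly on $\Omega$.*

For Theorem A we take $Z=E$. The hypotheses then say that the sets $E_x$ are pairwise disjoint and attract the orbits in $\Omega$. This attraction is needed for properness in any case.

Steps 1–3 are replaced by two short lemmas in §4. The Bruhat order enters only through its definition, and no relation between $w_0$ and $R$ is needed. No result of [ST] is used, nor is the unoriented case of Theorem A.

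The proof of Theorem A occupies §§3–5. It covers all $G$ with finite center, whereas [ST] assumes that $G$ is linear, or at least that $M/M_0$ is an elementary abelian $2$-group. In §6 we recover the separate statements of [ST] for fat and for slim ideals. We also answer the Haïssinsky–Tukia question for all non-elementary hyperbolic groups, which to my knowledge is new.

## 2. Standard facts

These are the results we quote.

**Hyperbolic groups** (see [BH, Chapter III.H]). Fix a word length $|\cdot|$ on $\Gamma$ and put
$$(\alpha|\beta)=\tfrac12\big(|\alpha|+|\beta|-|\alpha^{-1}\beta|\big)\le\min(|\alpha|,|\beta|).$$
The space $\overline\Gamma=\Gamma\sqcup\partial\Gamma$ is a metrizable compactification of the discrete set $\Gamma$, and $\Gamma$ acts on it by homeomorphisms.

- **(H1)** Suppose $\alpha_n\to p$ and $\beta_n\to q$ in $\overline\Gamma$, with $\alpha_n,\beta_n\in\Gamma$. Then $(\alpha_n|\beta_n)\to\infty$ if and only if $p=q\in\partial\Gamma$.
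- **(H2)** Any two distinct points of $\overline\Gamma$ are joined by a geodesic in the Cayley graph.
- **(H3)** If $\gamma_n\to a\in\partial\Gamma$ and $\gamma_n^{-1}\to b\in\partial\Gamma$, then $\gamma_nc\to a$ for every $c\in\partial\Gamma\setminus\{b\}$.

**Lie groups** (see [Kn, Chapters VI–VII]).

- **(L1)** (Bruhat decomposition.) We have $G=\bigcup_{w\in W}BwB$. The map $N\times B\to G$, $(u,h)\mapsto uw_0h$, is open. In particular $Nw_0B_0$ is open.
- **(L2)** (Levi decomposition.) Let $\Sigma_\theta=\Sigma\cap\operatorname{span}\theta$. Then $N=N_\theta N'$, where $N_\theta$ is normal in $P_\theta$ and $N'$ is the connected subgroup with Lie algebra $\bigoplus_{\alpha\in\Sigma^+\cap\Sigma_\theta}\mathfrak g_\alpha$. The Weyl group $W_\theta\subset W$ of $\Sigma_\theta$ acts transitively on the positive systems of $\Sigma_\theta$, and its elements have representatives in $(P_\theta)_0\cap N_K(\mathfrak a)$.

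**Anosov representations.** We use the Anosov property only in its usual dynamical form on the unoriented flag manifold; see [KLP2, Theorem 1.1] and [GGKW, Theorem 5.3]. The latter result is also an input to [ST, Lemma 5.7].

- **(D)** If $\gamma_n\to a\in\partial\Gamma$ and $\gamma_n^{-1}\to b\in\partial\Gamma$, then $\gamma_n\to\xi(a)$ locally uniformly on the set of flags in $G/P_\theta$ transverse to $\xi(b)$.

This is sometimes stated only for subsequences of $(\gamma_n)$ and their inverses, with unspecified points $a',b'\in\partial\Gamma$ in place of $a,b$. Evaluating $\gamma_n^{\pm1}$ at $\xi(c)$ with $c\notin\{a,b,a',b'\}$ and using (H3) gives $a'=a$ and $b'=b$, and hence (D).

## 3. Proof of Theorem B

Let $T$ be the closure in $\overline\Gamma\times\overline\Gamma$ of $\{(\alpha,\beta)\in\Gamma\times\Gamma:(\alpha|\beta)=0\}$. It contains the pair of endpoints of every geodesic through $1$. By (H1), it contains no pair $(x,x)$ with $x\in\partial\Gamma$. Hence, by (a), the compact set
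$$J=\big(\{1\}\times Y\big)\ \cup\ \big\{(p,z): (p,x)\in T\text{ and }z\in E_x\text{ for some }x\in\partial\Gamma\big\}$$
is disjoint from $Z$. Choose an open set $V\subset\overline\Gamma\times Y$ with
$$J\subset V,\qquad \overline V\cap Z=\varnothing.$$

Call $\gamma\in\Gamma$ *good* for $z\in\Omega$ if $(\gamma,\gamma z)\in V$. The identity is good for every $z$. Only finitely many elements are good for a given $z$. Otherwise the corresponding pairs $(\gamma,\gamma z)$ would accumulate at a point of $\overline V\cap(\partial\Gamma\times Y)$, and this point would lie in $Z$ by (b).

Let $\gamma_z$ be a good element for $z$ of **maximal word length**, and let $C$ be the closure in $Y$ of $\{\gamma_zz:z\in\Omega\}$. Then $C$ is compact and meets every orbit in $\Omega$. It remains to show that $C\subset\Omega$.

Suppose instead that $y\in C\cap E_x$ for some $x\in\partial\Gamma$. Choose $z_n\in\Omega$ such that, with $\gamma_n=\gamma_{z_n}$,
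$$(\gamma_n,\gamma_nz_n)\longrightarrow(p,y)\in\overline V$$
for some $p\in\overline\Gamma$. Since $(x,y)\in E\subset Z$, we have $p\neq x$. Take a geodesic from $p$ to $x$, and let $t_1,t_2,\dots$ be vertices on it converging to $x$.

The number $m=\sup_{n,k}(t_k|\gamma_n)$ is finite. Indeed, along a sequence of index pairs with $(t_k|\gamma_n)\to\infty$, both $k$ and $n$ would tend to infinity, and (H1) would give $p=x$. Fix $t=t_k$ with $|t|>2m$. Then for every $n$,
$$|t^{-1}\gamma_n|=|\gamma_n|+|t|-2(t|\gamma_n)>|\gamma_n|. \tag{1}$$

The translate of our geodesic by $t^{-1}$ passes through $1$, so $(t^{-1}p,t^{-1}x)\in T$. Also $t^{-1}y\in E_{t^{-1}x}$. Therefore
$$(t^{-1}\gamma_n,\,t^{-1}\gamma_nz_n)\longrightarrow(t^{-1}p,\,t^{-1}y)\in J\subset V.$$
Thus $t^{-1}\gamma_n$ is good for $z_n$ when $n$ is large. By (1), this contradicts the maximality of $|\gamma_n|$. ∎

## 4. Two lemmas on oriented flags

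We keep the notation of Theorem A, except that in this section $I$ is any ideal with $RIS=I$. Put
$$X=B_0IB_0\subset G,\qquad Y=G/Q.$$

**Lemma 1.**

*(i) The set $X$ is closed, and $X=PIQ$.*

*(ii) If $I$ is $w_0$-fat, then $X\cup Nw_0X=G$.*

*(iii) If $I$ is $w_0$-slim, then $X\cap Nw_0X=\varnothing$.*

*Proof.* The group $N_K(\mathfrak a)$ normalizes $MA$ and $M_0A$. So by (L1), $G$ is the union of the finitely many *cells* $B_0wB_0=NwB_0=B_0wN$, for $w\in\widetilde W$. Fix $H$ in the open positive chamber of $\mathfrak a$. For $u\in N$ we have, in $G/B_0$,
$$e^{-sH}uwB_0=(e^{-sH}ue^{sH})\,wB_0\longrightarrow wB_0\qquad(s\to+\infty). \tag{2}$$
The points $wB_0$ are distinct, since $K\cap B_0=M_0$. Hence (2) shows that the cells are disjoint. In particular, $w\in X$ if and only if $w\in I$.

(i) The closure of a cell is a union of cells. As $I$ is an ideal, $X$ is therefore closed.

We show that $Pw\subset X$ for each $w\in I$. The set $w\Sigma^+\cap\Sigma_\theta$ is a positive system of $\Sigma_\theta$. By (L2), after replacing $w$ by an element of $Rw\subset I$, we may assume that it equals $\Sigma^+\cap\Sigma_\theta$. This does not change $Pw$, and it gives $w^{-1}N'w\subset N$.

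The group $P$ is a union of cells, so $P=B_0RN=B_0RN_\theta N'$. Since $R$ normalizes $N_\theta\subset B_0$, we get $P=B_0RN'$. Hence
$$Pw=B_0\,Rw\,(w^{-1}N'w)\subset B_0IB_0=X.$$
Thus $PX=X$. This argument used only $RI=I$. Applied to $Q$ and $I^{-1}$, it gives $XQ=X$. So $X=PXQ=PIQ$.

(ii) We have $G=N(I\cup w_0I)B_0\subset X\cup Nw_0X$.

(iii) The set $X\cap w_0X$ is closed, left $A$-invariant and right $B_0$-invariant. If it were nonempty, then by (2) it would contain some $w\in\widetilde W$, and then $w\in I\cap w_0I$. So it is empty. Since $NX=X$, the claim follows. ∎

By (i), each $f=gP\in G/P$ determines a subset
$$\mathcal K(f)=gX/Q\subset Y,$$
and $\mathcal K_x=\mathcal K(\hat\xi(x))$. The relation $z\in\mathcal K(f)$ is $G$-invariant. It is closed in $G/P\times Y$, because its preimage in $G\times G$ is the closed set $\{(g,h):g^{-1}h\in X\}$.

The last paragraph of the next proof is the perturbation argument of [KLP1, Proposition 6.5], which is also used in [ST, Lemma 5.4].

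**Lemma 2.** *Suppose that $\gamma_n\to a\in\partial\Gamma$ and $\gamma_n^{-1}\to b\in\partial\Gamma$, and that $z_n\to z$ and $\gamma_nz_n\to z'$ in $Y$. If $z\in gNw_0X/Q$ for a frame $g$ of some pair $(b,c)$, then $z'\in\mathcal K_a$.*

*Proof.* The set $U=gNw_0P/P$ is connected, and it is open by (L1). It contains $\hat\xi(c)$, and $\pi(U)$ consists of flags transverse to $\xi(b)=gP_\theta$. By hypothesis, $z\in\mathcal K(f)$ for some $f\in U$. Choose a compact connected set $L\subset U$ containing $\hat\xi(c)$ and a neighborhood of $f$.

Take an arbitrarily small evenly covered neighborhood of $\xi(a)$. By (D), it contains $\pi(\gamma_nL)$ for large $n$. Since $\gamma_nL$ is connected, it lies in a single sheet. By (H3), $\gamma_n\hat\xi(c)=\hat\xi(\gamma_nc)\to\hat\xi(a)$, so for large $n$ this is the sheet containing $\hat\xi(a)$. Hence $\gamma_n\to\hat\xi(a)$ uniformly on $L$.

Since $Y$ is homogeneous, we can write $z_n=h_nz$ with $h_n\to1$ in $G$. Then $h_nf\in L$ for large $n$, so $\gamma_nh_nf\to\hat\xi(a)$. Passing to the limit in the closed relation $\gamma_nz_n\in\mathcal K(\gamma_nh_nf)$ gives $z'\in\mathcal K_a$. ∎

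## 5. Proof of Theorem A

The set
$$E=\{(x,z)\in\partial\Gamma\times Y: z\in\mathcal K_x\}$$
is compact and $\Gamma$-invariant, because $\hat\xi$ is continuous and equivariant. Hence so is its projection $\mathcal K$.

Let $g$ be a frame for a pair $(b,c)$. Then $\mathcal K_b=gX/Q$ and $\mathcal K_c=gw_0X/Q$. As $I$ is balanced, Lemma 1 gives
$$\mathcal K_c\ \subset\ gNw_0X/Q\ =\ Y\setminus\mathcal K_b. \tag{3}$$
So the sets $\mathcal K_x$ are pairwise disjoint. Moreover,
$$\gamma_n\to a\in\partial\Gamma,\quad z_n\to z\in\Omega,\quad \gamma_nz_n\to z'\qquad\Longrightarrow\qquad z'\in\mathcal K_a. \tag{4}$$
To see this, pass to a subsequence with $\gamma_n^{-1}\to b$, and take a frame $g$ for any pair $(b,c)$. Since $z\notin\mathcal K_b$, (3) shows that Lemma 2 applies.

*Proper discontinuity.* Suppose that $C\subset\Omega$ is compact and that $z_n,\gamma_nz_n\in C$ for distinct elements $\gamma_n$. After passing to a subsequence, the three limits in (4) exist, with $z,z'\in C$. Then $z'\in C\cap\mathcal K$, a contradiction.

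*Cocompactness.* Apply Theorem B with $Z=E$. Hypothesis (a) is the disjointness of the sets $\mathcal K_x$. Hypothesis (b) is (4) with $z_n=z$. ∎

## 6. Two complements

Neither result in this section is needed for Theorem A.

### 6.1 Fat ideals and slim ideals

**Proposition C** (cf. [ST, Theorems 5.8 and 5.12]). *In Theorem A, drop the assumption that $I$ is balanced. Then $\mathcal K$ is still closed and invariant. The action on $\Omega$ is properly discontinuous if $I$ is $w_0$-fat, and cocompact if $I$ is $w_0$-slim.*

*Proof.* The first paragraph of §5 applies to any $I$. The proofs of (4) and of proper discontinuity used only the inclusion $Y\setminus\mathcal K_b\subset gNw_0X/Q$, which holds for fat $I$.

Let $I$ be slim. Define
$$O=\{(b,z)\in\partial\Gamma\times Y: z\in gNw_0X/Q\text{ for some frame }g\text{ of some pair }(b,c)\}.$$
We check that $O$ is open. Let $(b_n,z_n)\to(b,z)\in O$, with $c$ and $g$ as in the definition. By (L1), the $G$-orbit of $(P,w_0P)$ is open in $G/P\times G/P$. For large $n$ it contains the pairs $(\hat\xi(b_n),\hat\xi(c))$, which converge to $(gP,gw_0P)$. The orbit map is open, so there are frames $g_n\to g$ for $(b_n,c)$. The set $Nw_0X=(Nw_0B_0)X$ is open, so $g_n^{-1}z_n\in Nw_0X/Q$ for large $n$. Thus $(b_n,z_n)\in O$ for large $n$.

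Let $Z$ be the complement of $O$. Lemma 1(iii) gives $E\subset Z$. Hypothesis (a) of Theorem B holds because $\mathcal K_c\subset O_b$ for $c\ne b$.

For (b), suppose that $z\in\Omega$, $\gamma_n\to a$ and $\gamma_nz\to z'\in O_a$. We may assume that $\gamma_n^{-1}\to b$. Lemma 2, applied to the elements $\gamma_n^{-1}$ and the points $\gamma_nz$, gives $z\in\mathcal K_b$, a contradiction. So (b) holds, and Theorem B applies. ∎

### 6.2 The question of Haïssinsky and Tukia

An action of $\Gamma$ on a compact metrizable space $Y$ is a *convergence action* if every sequence of distinct elements has a subsequence $(\gamma_n)$ for which there are $y_+,y_-\in Y$ with $\gamma_n^{\pm1}\to y_\pm$ locally uniformly on $Y\setminus\{y_\mp\}$.

**Corollary D.** *Let a non-elementary hyperbolic group $\Gamma$ act as a convergence group on a compact metrizable space $Y$. Let $\varphi\colon\partial\Gamma\to Y$ be an equivariant embedding with image $\Lambda$. Then $\Gamma$ acts cocompactly on $Y\setminus\Lambda$.*

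*Proof.* Apply Theorem B with $Z=E$ the graph of $\varphi$. Hypothesis (a) holds because $\varphi$ is injective.

For (b), let $z\notin\Lambda$, $\gamma_n\to a$ and $\gamma_nz\to z'$. Pass to a subsequence for which $\gamma_n^{-1}\to b$ and the points $y_\pm$ exist. As $\partial\Gamma$ is infinite, there is $c\in\partial\Gamma\setminus\{a,b\}$ with $\varphi(c)\notin\{y_+,y_-\}$. By (H3),
$$y_+=\lim\varphi(\gamma_nc)=\varphi(a),\qquad y_-=\lim\varphi(\gamma_n^{-1}c)=\varphi(b).$$
In particular $z\ne y_-$, so $z'=y_+=\varphi(a)$. ∎

## References

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[GGKW] F. Guéritaud, O. Guichard, F. Kassel and A. Wienhard, Anosov representations and proper actions, *Geom. Topol.* 21 (2017), 485–584; arXiv:1502.03811.

[GW] O. Guichard and A. Wienhard, Anosov representations: domains of discontinuity and applications, *Invent. Math.* 190 (2012), 357–438; arXiv:1108.0733.

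[KL] M. Kapovich and B. Leeb, Finsler bordifications of symmetric and certain locally symmetric spaces, *Geom. Topol.* 22 (2018), 2533–2646; arXiv:1505.03593. Numbering refers to the arXiv version.

[KLP1] M. Kapovich, B. Leeb and J. Porti, Dynamics on flag manifolds: domains of proper discontinuity and cocompactness, *Geom. Topol.* 22 (2018), 157–234; arXiv:1306.3837.

[KLP2] M. Kapovich, B. Leeb and J. Porti, Anosov subgroups: dynamical and geometric characterizations, *Eur. J. Math.* 3 (2017), 808–898; arXiv:1703.01647.

[Kn] A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.

[ST] F. Stecker and N. Treib, Domains of discontinuity in oriented flag manifolds, arXiv:1806.04459 (2018).

[Su] D. Sullivan, Quasiconformal homeomorphisms and dynamics II: structural stability implies hyperbolicity for Kleinian groups, *Acta Math.* 155 (1985), 243–260.

[Tu] P. Tukia, Conical limit points and uniform convergence groups, *J. Reine Angew. Math.* 501 (1998), 71–98.
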